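\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\usepackage{ytableau}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand\Par{\operatorname{Par}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\wt{\operatorname{wt}}
\newcommand\sh{\operatorname{sh}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\vx{\bm{x}}
\newcommand\va{\bm{\alpha}}
\newcommand\vb{\bm{\beta}}
\newcommand\ba{\bm{a}}
\newcommand\bb{\bm{b}}
\newcommand\lese{\le_{\searrow}}
\newcommand\lesw{\le_{\swarrow}}
\newcommand\ltse{<_{\searrow}}
\newcommand\up{^{\uparrow}}
\newcommand\rt{^{\rightarrow}}

\title[Littlewood--Richardson rules for refined Grothendieck polynomials]
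{Littlewood--Richardson rules for refined canonical stable Grothendieck
polynomials and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We compute the Hall inner product of a refined canonical stable Grothendieck
polynomial and a refined dual one, for arbitrary skew shapes and independent
parameters. The answer is a sum of products of differences of parameters,
indexed by surjections that generalize Zelevinsky's pictures. It gives
combinatorial rules for the three families of Littlewood--Richardson
coefficients of these polynomials, solving a problem of Hwang, Jang, Kim, Song,
and Song, and it extends their Schur positivity theorem to all skew shapes. We
also determine exactly the real parameters for which all these inner products
are nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of Littlewood--Richardson rules for Grothendieck polynomials}

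The stable Grothendieck polynomials $G_\lambda(\vx)$, which go back to Lascoux
and Sch\"utzenberger \cite{LS} and to Fomin and Kirillov \cite{FK}, play the role
of Schur functions in the $K$-theory of Grassmannians. Buch \cite{Buch} found
Littlewood--Richardson rules for their products, their coproducts, and their skew
versions. In each rule the sign of a coefficient is determined by its degree.
Other rules and proofs appear in \cite{IS,LMS,PY,WZ}. The dual basis
$g_\lambda(\vx)$ was studied by Lam and Pylyavskyy \cite{LP}, and Galashin
\cite{Galashin} gave a rule for the Schur expansion of its skew version.

Yeliussizov \cite{Yel} deformed both bases by two parameters and extended Buch's
product and coproduct rules to this setting. Deformations by one infinite sequence
of parameters are due to Galashin, Grinberg, and Liu \cite{GGL} and to Chan and
Pflueger \cite{CP}. Hwang, Jang, Kim, Song, and Song \cite{HJKSS1,HJKSS2} combined
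all of these. For sequences $\va=(\alpha_1,\alpha_2,\dots)$ and
$\vb=(\beta_1,\beta_2,\dots)$, their \emph{refined canonical stable Grothendieck
polynomial} $G_\lambda(\vx;\va,\vb)$ is the limit as $n\to\infty$ of
\[
 \det\left(x_j^{\lambda_i+n-i}
 \frac{\prod_{k<i}(1-\beta_kx_j)}{\prod_{k\le\lambda_i}(1-\alpha_kx_j)}
 \right)_{i,j=1}^n\Big/\prod_{1\le i<j\le n}(x_i-x_j).
\]
They also defined polynomials $g_\lambda(\vx;\va,\vb)$ and skew versions of both
families, which we recall in Section~\ref{sec:prelim}. Among the main results of
\cite{HJKSS1} are the duality
\begin{equation}\label{eq:dual}
 \langle G_\lambda(\vx;\va,\vb),g_\mu(\vx;\va,\vb)\rangle=\delta_{\lambda,\mu}
\end{equation}
and the Schur positivity of $G_\lambda(\vx;\va,-\vb)$ and $g_\lambda(\vx;-\va,\vb)$
for partitions $\lambda$. In \cite[Problem~7.2]{HJKSS1} they asked for the
coefficients in
\[
 G_\lambda G_\mu=\sum_\nu c^\nu_{\lambda,\mu}G_\nu,\qquad
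 g_\lambda g_\mu=\sum_\nu d^\nu_{\lambda,\mu}g_\nu,\qquad
 G_{\nu/\lambda}=\sum_\mu e^\nu_{\lambda,\mu}G_\mu,
\]
where every polynomial has the parameters $\va,\vb$. By \eqref{eq:dual}, the
$d^\nu_{\lambda,\mu}$ are also the coefficients in the coproduct of $G_\nu$.

Since then, Iwao, Motegi, and Scrimshaw \cite{IMS} have obtained a free-fermionic
presentation of these polynomials, with branching rules, skew Cauchy and
Pieri-type identities, and integral formulas. An uncrowding bijection was found in
\cite{JKPPS}, and ribbon decomposition determinants in \cite{AY}. A
Murnaghan--Nakayama rule for the two-parameter dual polynomials is given in
\cite{KP}. To our knowledge the Littlewood--Richardson problem has remained open,
and the Schur positivity of $g_{\nu/\lambda}(\vx;-\va,\vb)$ has not been proved for
skew shapes when both sequences are nonzero. For $\va=\bm0$ see
\cite{Galashin,Kundu}, and for a crystal approach to the Schur positivity of $G$
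see \cite{HS,HJKSS2}.

We settle these questions with a single formula. Its model is the theorem of
Zelevinsky \cite{Zel} that the inner product of two skew Schur functions counts
certain bijections between the two shapes, called pictures.

\subsection{Main results}

Cells are written in matrix coordinates. We use two partial orders on them:
\[
 (i,j)\lese(i',j')\iff i\le i',\ j\le j',\qquad
 (i,j)\lesw(i',j')\iff i\le i',\ j\ge j'.
\]

\begin{defn}\label{def:pic}
Let $\tau$ and $\sigma$ be skew shapes. A \emph{$K$-picture} from $\tau$ to
$\sigma$ is a surjection $f:\tau\to\sigma$ such that for all $u,v\in\tau$,
\begin{itemize}
\item[(P1)] if $u\lese v$, then $f(u)\lesw f(v)$;
\item[(P2)] if $u\lesw v$, then $f(v)\ltse f(u)$ does not hold.
\end{itemize}
We write $\Pic(\tau,\sigma)$ for the set of these maps, and
$f(u)=(f_1(u),f_2(u))$.
\end{defn}

The bijective $K$-pictures are Zelevinsky's pictures. The \emph{reading order}
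$\prec$ lists the cells of $\tau$ by columns from right to left, each column from
top to bottom. A cell is \emph{leading} if it comes first in its fiber of $f$. For
$u=(i,j)$, put $u\up=(i-1,j)$ and $u\rt=(i,j+1)$. Let $\ba=(a_1,a_2,\dots)$ and
$\bb=(b_1,b_2,\dots)$ be two more sequences of parameters.

\begin{defn}\label{def:wt}
For $f\in\Pic(\tau,\sigma)$ and $u=(i,j)\in\tau$, let
\begin{align*}
 s_f(u)&=\begin{cases}
 \beta_{i-1}&\text{if $u\up\in\tau$ and $f_2(u\up)=f_2(u)$},\\
 a_{f_2(u)}&\text{otherwise},\end{cases}\\
 t_f(u)&=\begin{cases}
 \alpha_j&\text{if $u\rt\in\tau$ and $f_1(u\rt)=f_1(u)$},\\
 b_{f_1(u)}&\text{otherwise}.\end{cases}
\end{align*}
The weight $\wt_f(u)$ is $1$ if $u$ is leading, and $s_f(u)-t_f(u)$ if not. Set
\[
 \wt(f)=\prod_{u\in\tau}\wt_f(u),\qquad
 W(\tau,\sigma)=\sum_{f\in\Pic(\tau,\sigma)}\wt(f).
\]
\end{defn}

Our main result is the following picture formula.

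\begin{thm}\label{thm:main}
For all skew shapes $\sigma$ and $\tau$,
\[
 \big\langle G_\sigma(\vx;\ba,\bb),\,g_\tau(\vx;\va,\vb)\big\rangle=W(\tau,\sigma).
\]
In particular, this inner product is a polynomial with nonnegative integer
coefficients in the differences $a_c-b_r$, $a_c-\alpha_j$, $\beta_i-b_r$, and
$\beta_i-\alpha_j$.
\end{thm}

\begin{exam}\label{ex:intro}
There are three $K$-pictures from $(3,3)$ to $(2,2)$. Writing $f_1(u)f_2(u)$ in the
cell $u$, with the leading cells in boldface, they are
\[
\ytableausetup{boxsize=1.7em,centertableaux}
\begin{ytableau}12&\mathbf{12}&\mathbf{11}\\22&\mathbf{22}&\mathbf{21}\end{ytableau}
\qquad
\begin{ytableau}12&\mathbf{12}&\mathbf{11}\\ \mathbf{22}&21&\mathbf{21}\end{ytableau}
\qquad
\begin{ytableau}\mathbf{12}&11&\mathbf{11}\\ \mathbf{22}&21&\mathbf{21}\end{ytableau}\ .
\]
Hence $\langle G_{(2,2)}(\vx;\ba,\bb),g_{(3,3)}(\vx;\va,\vb)\rangle$ equals
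\[
 (a_2-\alpha_1)(\beta_1-\alpha_1)+(a_2-\alpha_1)(a_1-\alpha_2)
 +(a_1-\alpha_2)(\beta_1-\alpha_2).
\]
This vanishes at $\ba=\va$, as \eqref{eq:dual} requires.
\end{exam}

Let $W^\circ(\tau,\sigma)$ be the value of $W(\tau,\sigma)$ at $\ba=\va$ and
$\bb=\vb$. The next theorem solves \cite[Problem~7.2]{HJKSS1}.

\begin{thm}\label{thm:LR}
For a partition $\lambda$ and a skew shape $\sigma$,
\begin{equation}\label{eq:mixed}
 G_\lambda(\vx;\va,\vb)\,G_\sigma(\vx;\ba,\bb)
 =\sum_{\nu\supseteq\lambda}W(\nu/\lambda,\sigma)\,G_\nu(\vx;\va,\vb).
\end{equation}
For partitions $\lambda,\mu,\nu$ with $\lambda\subseteq\nu$,
\begin{gather*}
 c^\nu_{\lambda,\mu}=W^\circ(\nu/\lambda,\mu),\qquad
 e^\nu_{\lambda,\mu}=W^\circ(\mu,\nu/\lambda),\\
 d^\nu_{\lambda,\mu}=\sum_\kappa W^\circ(\mu,\nu/\kappa)
 \prod_{(i,j)\in\lambda/\kappa}(\alpha_j-\beta_i),
\end{gather*}
where $\kappa$ runs over the partitions obtained by deleting a set of corners of
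$\lambda$, possibly empty. If $\lambda\not\subseteq\nu$, then
$c^\nu_{\lambda,\mu}=d^\nu_{\lambda,\mu}=0$.
\end{thm}

Setting one pair of sequences to zero extends \cite[Theorem~1.5]{HJKSS1} from
partitions to skew shapes.

\begin{cor}\label{cor:schur}
For every skew shape $\tau$, both $G_\tau(\vx;\va,-\vb)$ and $g_\tau(\vx;-\va,\vb)$
are Schur-positive.
\end{cor}

The positivity given by the picture formula is the best possible, in the following
sense.

\begin{thm}\label{thm:region}
Let $\ba,\bb,\va,\vb$ be sequences of real numbers. The inner product
$\langle G_\sigma(\vx;\ba,\bb),g_\tau(\vx;\va,\vb)\rangle$ is nonnegative for all
skew shapes $\sigma,\tau$ if and only if the following hold for all $i,j,r,c\ge1$:
\begin{enumerate}
\item $a_c\ge b_r$, $a_c\ge\alpha_j$, and $\beta_i\ge b_r$;
\item either $\beta_i\ge\alpha_j$, or $a_c=\alpha_j$ and $b_r=\beta_i$.
\end{enumerate}
In that case every $K$-picture has nonnegative weight.
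\end{thm}

When $\ba=\va$ and $\bb=\vb$, different $K$-pictures can cancel, as in
Example~\ref{ex:intro}. One might hope for another rule that is positive once the
parameters are suitably ordered, like Graham positivity \cite{Graham} in
equivariant Schubert calculus. No such rule exists.

\begin{thm}\label{thm:nopos}
Let $\va,\vb$ be sequences of real numbers.
\begin{enumerate}
\item All the numbers $c^\nu_{\lambda,\mu}$, $d^\nu_{\lambda,\mu}$,
$e^\nu_{\lambda,\mu}$ are nonnegative if and only if $\va$ and $\vb$ are constant
sequences with $\alpha_1\ge\beta_1$.
\item If $\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2,\beta_3$ are distinct, then each
of the three families contains a negative number.
\end{enumerate}
\end{thm}

The table lists special cases in which the inner product of
Theorem~\ref{thm:main} was known before. ``Straight'' means that the shape is a
partition.

\begin{center}
\begin{tabular}{|l|l|l|}
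\hline
parameters & shapes & computed in\\ \hline\hline
$\ba=\bb=\va=\vb=\bm0$ & arbitrary & Zelevinsky \cite{Zel}\\ \hline
$\ba=\va=\bm0$, $\bb=\vb=(1,1,\dots)$ & $\sigma$ or $\tau$ straight & Buch \cite{Buch}\\ \hline
$\ba=\bb=\va=\bm0$ & $\sigma$ straight & Galashin \cite{Galashin}\\ \hline
$\ba=\bb=\bm0$, or $\va=\vb=\bm0$ & both straight & Hwang et al.\ \cite{HJKSS1}\\ \hline
$\ba=\va$, $\bb=\vb$ & both straight & Hwang et al.\ \cite{HJKSS1}\\ \hline
\end{tabular}
\end{center}

\medskip

Our proof follows the plan of Stembridge's proof \cite{Stem} of the
Littlewood--Richardson rule: insert a tableau sum into an alternant, and discard the
parts that are symmetric in two adjacent variables. This plan was carried out for
factorial Schur functions by Kreiman \cite{Kreiman} and in $K$-theory by Ikeda and
Shimazaki \cite{IS}. The use of independent parameters in the two factors goes back
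to Molev and Sagan \cite{MS}. Here the weights depend on neighboring cells, so we
replace the Bender--Knuth involution by an algebraic symmetry of partial sums,
Proposition~\ref{prop:sym}.

Section~\ref{sec:prelim} collects notation and the results we need from
\cite{HJKSS1}. In Section~\ref{sec:rpp} we expand $g_\tau$ in reverse plane
partitions and prove the symmetry. In Section~\ref{sec:pic} we build $K$-pictures
cell by cell. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and its
consequences in Section~\ref{sec:cons}. Section~\ref{sec:further} lists some open
problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and skew shapes}

We write $[n]=\{1,\dots,n\}$, and $\Par_n$ for the set of partitions with at most
$n$ parts. A partition $\lambda$ is identified with its diagram
$\{(i,j):i\ge1,\ 1\le j\le\lambda_i\}$, and a skew shape with its set of cells. The
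row index grows to the south and the column index to the east. A \emph{corner} of
$\lambda$ is a cell that is maximal in $\lambda$ for $\lese$.

We often use the following fact. If $u\lese v$ are cells of a skew shape, then the
whole rectangle between $u$ and $v$ lies in the shape. An \emph{initial segment} of
$\tau$ is a set consisting of the first few cells of $\tau$ in reading order.

\subsection{Symmetric functions and plethystic substitutions}

Let $\Lambda$ be the ring of symmetric functions in $\vx$ over
$\QQ[\ba,\bb,\va,\vb]$, and let $\hat\Lambda$ be its completion by degree. The Hall
inner product pairs $\hat\Lambda$ with $\Lambda$. We use plethystic notation
\cite{Mac}; a substitution $F[Y]$ does not affect the coefficients of $F$. Put
$X=x_1+x_2+\cdots$, $Z_n=z_1+\dots+z_n$, and
\[
 A_k=\sum_{i=1}^k\alpha_i,\qquad B_k=\sum_{i=1}^k\beta_i,\qquad
 A'_k=\sum_{i=1}^ka_i,\qquad B'_k=\sum_{i=1}^kb_i .
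\]
With $\Omega[Y]=\sum_{m\ge0}h_m[Y]$, the Cauchy identity reads
\begin{equation}\label{eq:cauchy}
 \langle\Omega[XY],F\rangle=F[Y]\qquad(F\in\Lambda).
\end{equation}
If $Y=y_1+\dots+y_m$ and $Q(z)=(z-y_1)\cdots(z-y_m)$, then
\begin{equation}\label{eq:hprod}
 h_m[z-Y]=Q(z),\qquad h_{m-1}[z+z'-Y]=\frac{Q(z)-Q(z')}{z-z'} .
\end{equation}
As in \cite{HJKSS1}, let $h_m[X\ominus Y]=\sum_{d\ge0}h_{m+d}[X]h_d[Y]$.

\subsection{Skew Grothendieck polynomials}

For $\kappa\subseteq\mu$ and $\lambda\subseteq\nu$ in $\Par_n$, the skew polynomials
are given by \cite[Theorem~6.1]{HJKSS1}:
\begin{align}
 G_{\mu/\kappa}(\vx;\ba,\bb)&=\Omega[-XB'_n]\det\big(h_{\mu_k-\kappa_l-k+l}
 [X\ominus(A'_{\mu_k}-A'_{\kappa_l}-B'_{k-1}+B'_l)]\big)_{k,l=1}^n,\label{eq:JTG}\\
 g_{\nu/\lambda}(\vx;\va,\vb)&=\det\big(h_{\nu_i-\lambda_j-i+j}
 [X-A_{\nu_i-1}+A_{\lambda_j}+B_{i-1}-B_{j-1}]\big)_{i,j=1}^n.\label{eq:JTg}
\end{align}
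These do not depend on $n$, and for straight shapes they are $G_\mu$ and $g_\nu$; see
\cite{HJKSS2}. We set $g_{\nu/\lambda}=0$ if $\lambda\not\subseteq\nu$. When the
parameters are omitted they are $\va,\vb$.

By \cite[Corollary~3.3 and Theorem~6.9]{HJKSS1}, there are polynomials
$C_{\lambda,\zeta}$ and $c_{\nu,\xi}$ in $\va,\vb$, with
$C_{\lambda,\lambda}=c_{\nu,\nu}=1$, such that
\[
 G_\lambda=\sum_{\zeta\supseteq\lambda}C_{\lambda,\zeta}s_\zeta,\qquad
 g_\nu=\sum_{\xi\subseteq\nu}c_{\nu,\xi}s_\xi,\qquad
 g_{\nu/\lambda}=\sum_{\lambda\subseteq\zeta\subseteq\xi\subseteq\nu}
 c_{\nu,\xi}C_{\lambda,\zeta}s_{\xi/\zeta}.
\]
Together with \eqref{eq:dual}, this gives, for $F\in\hat\Lambda$,
\begin{equation}\label{eq:adj}
 \langle G_\lambda F,g_\nu\rangle=\langle F,g_{\nu/\lambda}\rangle,\qquad
 G_\lambda F=\sum_\nu\langle F,g_{\nu/\lambda}\rangle G_\nu .
\end{equation}
Therefore $\langle FF',g_{\nu/\lambda}\rangle=\sum_\eta\langle
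F,g_{\eta/\lambda}\rangle\langle F',g_{\nu/\eta}\rangle$, which is the branching rule
\begin{equation}\label{eq:branch}
 g_{\nu/\lambda}[Y+Y']=\sum_{\lambda\subseteq\eta\subseteq\nu}
 g_{\eta/\lambda}[Y]\,g_{\nu/\eta}[Y'];
\end{equation}
see also \cite{IMS}.

\section{Reverse plane partitions and a symmetry of partial sums}\label{sec:rpp}

Fix $n\ge1$. A \emph{reverse plane partition} on a set of cells is a map $P$ to $[n]$
such that $P(u)\le P(v)$ whenever $u\lese v$. For a reverse plane partition $P$ on
$\tau$ and a cell $u=(i,j)$ with $P(u)=k$, let $w_P(u)=S-T$, where
\[
 S=\begin{cases}\beta_{i-1}&\text{if $u\up\in\tau$ and $P(u\up)=k$},\\
 z_k&\text{otherwise},\end{cases}\qquad
 T=\begin{cases}\alpha_j&\text{if $u\rt\in\tau$ and $P(u\rt)=k$},\\
 b_k&\text{otherwise}.\end{cases}
\]
The next formula is a supersymmetric variant of the marked reverse plane partition
model of \cite{HJKSS2}.

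\begin{prop}\label{prop:rpp}
We have $g_\tau[Z_n-B'_n]=\sum_P\prod_{u\in\tau}w_P(u)$, summed over the reverse
plane partitions on $\tau$.
\end{prop}

\begin{proof}
The fibers of $P$ are the successive differences in a chain of partitions, and the
weights of the cells in a fiber depend only on that fiber and its label. By
\eqref{eq:branch} we may therefore take $n=1$. Write $z=z_1$, $b=b_1$, and
$\tau=\nu/\lambda$, and let $M$ be the matrix in \eqref{eq:JTg} at $X=z-b$.

If $\nu_{k+1}\le\lambda_k$, then $M_{i,j}=0$ for $j\le k<i$. So $M$ is block
triangular, and each empty row of $\tau$ gives a $1\times1$ block with entry $1$.
Every other block comes from a maximal interval of nonempty rows in which
$\nu_{k+1}>\lambda_k$ for consecutive rows. For $i\le j$ in such an interval,
\eqref{eq:hprod} gives
\[
 M_{i,j}=(z-b)\prod_{\lambda_j<c<\nu_i}(z-\alpha_c)\prod_{i\le k<j}(z-\beta_k).
\]
For $j$ and $j+1$ in the interval, put
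\[
 Q_j(z)=(z-b)\prod_{\lambda_j<c<\nu_{j+1}}(z-\alpha_c),\qquad
 \Pi_j=\prod_{\lambda_{j+1}<c\le\lambda_j}(z-\alpha_c).
\]
Then $M_{i,j+1}=(z-\beta_j)\Pi_jM_{i,j}$ for $i\le j$, and
\[
 M_{j+1,j+1}=\Pi_jQ_j(z),\qquad M_{j+1,j}=\frac{Q_j(z)-Q_j(\beta_j)}{z-\beta_j}.
\]
Working from right to left, subtract $(z-\beta_j)\Pi_j$ times column $j$ from column
$j+1$. The block becomes lower triangular. Its first diagonal entry is the product of
the weights in the first row of the interval. Its diagonal entry in row $j+1$ is
$\Pi_jQ_j(\beta_j)$, which is the product of the weights in row $j+1$.
\end{proof}

For a reverse plane partition $P$ on an initial segment $I$ of $\tau$, define
\[
 R(P)=\sum_{P'}\prod_{v\in\tau\setminus I}w_{P'}(v),
\]
where $P'$ runs over the reverse plane partitions on $\tau$ that extend $P$. Suppose
that $I\ne\tau$, and let $u=(i,j)$ be the first cell after $I$. Put
\begin{equation}\label{eq:J}
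 k_0=P(u\up),\qquad k_1=P(u\rt),\qquad J=\{k\in[n]:k_0\le k\le k_1\},
\end{equation}
with $k_0=0$ if $u\up\notin\tau$ and $k_1=\infty$ if $u\rt\notin\tau$. For $k\in J$, let
$R^k$ be the value of $R$ on the extension of $P$ by $u\mapsto k$. Then
\begin{equation}\label{eq:Rrec}
 R(P)=\sum_{k\in J}(S_k-T_k)R^k,\quad
 S_k=\begin{cases}\beta_{i-1}&\text{if }k=k_0,\\ z_k&\text{if }k\ne k_0,\end{cases}\quad
 T_k=\begin{cases}\alpha_j&\text{if }k=k_1,\\ b_k&\text{if }k\ne k_1.\end{cases}
\end{equation}

\begin{prop}\label{prop:sym}
Suppose that $k,k+1\in J$.
\begin{enumerate}
\item If $k>k_0$, then $R^{k+1}$ is symmetric in $z_k$ and $z_{k+1}$.
\item Let $\gamma=\beta_{i-1}$ if $k=k_0$, and let $\gamma$ be any polynomial in the
parameters if $k>k_0$. Then
\[
 (z_k-b_k)\big((z_{k+1}-\gamma)R^{k+1}+(\gamma-b_k)R^k\big)
\]
is symmetric in $z_k$ and $z_{k+1}$.
\end{enumerate}
\end{prop}

As in \cite{GGL}, the proof reduces to fillings with two letters, which we treat
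first. Let $\theta$ be a skew shape, let $n=2$, and let $u=(i,j)\in\theta$. Let
$(p+1,j)$ be the top cell of column $j$. Let $q$ be the maximum of $i$ and the row
indices of the cells in column $j+1$. The \emph{front} of $u$ consists of the cells
\[
 (p+1,j),\dots,(i,j),\ (i+1,j+1),\dots,(q,j+1).
\]
It contains every cell $\preceq u$ that is the upper or right neighbor of a cell
$\succ u$.

For $p\le m\le q$, fill the front with $1$ in rows $\le m$ and with $2$ in rows $>m$.
Then fill the cells $v\succ u$ with $1$ and $2$ so that each entry is at least the
entry above it and at most the entry to its right. Let $R_m$ be the sum, over these
fillings, of the product of the weights $w(v)$ for $v\succ u$. Define
\begin{align*}
 E&=(z_1-b_1)(R_{p+1}-R_p),\\
 D_m&=(z_1-b_1)\big((z_2-\beta_{m-1})R_{m-1}+(\beta_{m-1}-b_1)R_m\big)
 \qquad(p+2\le m\le q).
\end{align*}
We will use the identity
\begin{equation}\label{eq:D}
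 (z_2-\gamma)R_{m-1}+(\gamma-b_1)R_m=(z_2-b_1)R_{m-1}+(\gamma-b_1)(R_m-R_{m-1}).
\end{equation}

\begin{lem}\label{lem:two}
The following polynomials are symmetric in $z_1$ and $z_2$:
\begin{enumerate}
\item[(a)] $R_p$ and $E$;
\item[(b)] $D_m$ for $p+2\le m\le i$;
\item[(c)] $(z_1-\alpha_j)D_m$ for $i<m\le q$.
\end{enumerate}
\end{lem}

\begin{proof}
We use downward induction on $u$ in reading order. If $u$ is the last cell, then $q=i$
and every $R_m$ is $1$. Thus $E=0$ and $D_m=(z_1-b_1)(z_2-b_1)$. Otherwise let $\tilde u$
be the next cell, and mark its data with a tilde.

\emph{Case 1: $\tilde u=(i+1,j)$.} Here $\tilde p=p$. Put $t=\alpha_j$ if $q>i$, and
$t=b_2$ if $q=i$. For $m\ne i$ the entry of $\tilde u$ is forced and has weight
$\beta_i-t$. For $m=i$ both entries are allowed, and
$R_i=(\beta_i-b_1)\tilde R_{i+1}+(z_2-t)\tilde R_i$. Hence
\[
 R_m=(\beta_i-t)\tilde R_m+\delta_{m,i}\frac{\tilde D_{i+1}}{z_1-b_1}
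 \qquad(p\le m\le q).
\]
It follows that $R_p=(\beta_i-t)\tilde R_p$, that
$E=(\beta_i-t)\tilde E+\delta_{i,p+1}\tilde D_{i+1}$, and that
\[
 D_m=\begin{cases}
 (\beta_i-t)\tilde D_m+\delta_{m,i}(\beta_{i-1}-b_1)\tilde D_{i+1}&\text{if }m\ne i+1,\\
 (z_2-\alpha_j)\tilde D_{i+1}&\text{if }m=i+1\le q.
 \end{cases}
\]
By (b) for $\tilde u$, the polynomial $\tilde D_{i+1}$ is symmetric. So (a), (b), and (c)
for $u$ follow from the same statements for $\tilde u$.

\emph{Case 2: $u$ is the bottom cell of its column.} Now $q=i$, so (c) is empty. The cell
$\tilde u$ is the top cell of its column, and it lies in row $\tilde p+1$, where
$\tilde p\ge p$. If $\tilde p\ge i$, then $\tilde u$ has no right neighbor, and we put
$t=b_2$. If $\tilde p<i$, then $\tilde u$ lies in column $j-1$ and $\tilde q=i$, and we put
$t=\alpha_{j-1}$. For $p\le m\le i$,
\[
 R_m=\begin{cases}
 (z_1-b_1)\tilde R_{\tilde p+1}+(z_2-t)\tilde R_{\tilde p}&\text{if }m\le\tilde p,\\
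 (z_1-t)\tilde R_m&\text{if }m>\tilde p.
 \end{cases}
\]
The first expression equals $\tilde E+(z_1+z_2-b_1-t)\tilde R_{\tilde p}$, so it is
symmetric and independent of $m$. If $\tilde p<i$, then moreover
\[
 (z_1-b_1)(R_{\tilde p+1}-R_{\tilde p})
 =(b_1-t)\tilde E-(z_1-b_1)(z_2-b_1)\tilde R_{\tilde p},
\]
which is symmetric. Thus $R_{m-1}$ and $(z_1-b_1)(R_m-R_{m-1})$ are symmetric for
$p<m\le\min(i,\tilde p+1)$. This proves (a), and by \eqref{eq:D} it proves (b) for
$m\le\tilde p+1$. Finally, for $\tilde p+2\le m\le i$ we have
$D_m=(z_1-\alpha_{j-1})\tilde D_m$, which is symmetric by (c) for $\tilde u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Consider the extensions $P'$ of $P$ to $\tau$ with $P'(u)\in\{k,k+1\}$. Group them
according to the skew shape $\theta=P'^{-1}(\{k,k+1\})$ and the entries outside $\theta$.
Within a group, the weights of the cells outside $\theta$ are constant and do not involve
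$z_k$ or $z_{k+1}$. The weight of a cell in $\theta$ depends only on the filling of
$\theta$. So it suffices to treat one group, and we rename the letters $k,k+1$ as $1,2$.

Since $k_0\le k$ and $k+1\le k_1$, the front of $u$ in $\theta$ has entry $1$ in rows $<i$
and entry $2$ in rows $>i$. Up to a common factor, the group therefore contributes $R_i$
to $R^k$ and $R_{i-1}$ to $R^{k+1}$. If $k>k_0$, then $u\up\notin\theta$ and $i=p+1$. Both
claims then follow from Lemma~\ref{lem:two}(a) and \eqref{eq:D}. If $k=k_0$, then
$i\ge p+2$, and (2) is Lemma~\ref{lem:two}(b) with $m=i$.
\end{proof}

\section{Building \texorpdfstring{$K$}{K}-pictures cell by cell}\label{sec:pic}

In this section we show that a $K$-picture can be constructed in reading order by a
local rule.

\begin{lem}\label{lem:dir}
Let $f$ be a map between sets of cells that satisfies \textup{(P1)} and \textup{(P2)}.
\begin{enumerate}
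\item If $f_1(v)=f_1(v')$ and $f_2(v)<f_2(v')$, then $v'$ is strictly west of $v$.
\item If $f_2(v)=f_2(v')$ and $f_1(v)<f_1(v')$, then $v'$ is strictly south of $v$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $f(v)\ltse f(v')$, so (P2) excludes $v'\lesw v$. Condition (P1) excludes
$v\lese v'$ in the first case and $v'\lese v$ in the second.
\end{proof}

Fix a skew shape $\tau$ and a partition $\kappa\in\Par_n$. A \emph{partial picture} is a
map $f$ from an initial segment $I$ of $\tau$ to the cells outside $\kappa$ that satisfies
(P1) and (P2), and whose \emph{shape} $\sh(f)=\kappa\cup f(I)$ belongs to $\Par_n$. The
weights $\wt_f(u)$ for $u\in I$ are given by Definition~\ref{def:wt}, and they depend only
on the cells $\preceq u$. For $\mu\in\Par_n$, the partial pictures on all of $\tau$ with
shape $\mu$ are exactly the elements of $\Pic(\tau,\mu/\kappa)$.

\begin{lem}\label{lem:restrict}
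Let $u$ be the first cell after $I$, and let $f$ be a partial picture on $I\cup\{u\}$ with
$f(u)=(k,c)$.
\begin{enumerate}
\item No cell $(k,c')$ with $c'>c$ lies in $f(I)$.
\item If $(k+1,c)\in f(I)$, then $u\rt\in\tau$ and $f(u\rt)=f(u)$.
\item The restriction of $f$ to $I$ is a partial picture.
\end{enumerate}
\end{lem}

\begin{proof}
No cell of $I$ is strictly west of $u$, so (1) follows from Lemma~\ref{lem:dir}(1).

Let $v\in I$ with $f(v)=(k+1,c)$. Then $v$ is strictly south of $u$, and since $v\prec u$ it
is also strictly east. Hence $u\rt\in\tau$ and $u\lese u\rt\lese v$. By (P1), $f(u\rt)$ is
$(k,c)$ or $(k+1,c)$. Lemma~\ref{lem:dir}(2) excludes the second value, which proves (2).

Part (3) is clear if $f(u)\in f(I)$. Otherwise (1) and (2) show that neither $(k,c+1)$ nor
$(k+1,c)$ is in $f(I)$. They are not in $\kappa$ either, because $(k,c)\notin\kappa$. So
$f(u)$ is a corner of $\sh(f)$.
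\end{proof}

\begin{prop}\label{prop:ext}
Let $f$ be a partial picture on $I\ne\tau$ with shape $\rho$, and let $u$ be the first cell
after $I$. Define $k_0$, $k_1$, and $J$ by \eqref{eq:J} for the reverse plane partition
$P=f_1$, and put $\rho_0=\infty$. If $k_0\ge1$, then $f(u\up)=(k_0,\rho_{k_0})$. The
extensions of $f$ to a partial picture on $I\cup\{u\}$ are the following, where $k\in J$:
\begin{itemize}
\item[(N)] $u\mapsto(k,\rho_k+1)$, provided that $k>k_0$ and $\rho_{k-1}>\rho_k$;
\item[(O)] $u\mapsto(k,\rho_k)$, provided that $\rho_k>\kappa_k$ and that $k=k_1$ or
$\rho_k>\rho_{k+1}$.
\end{itemize}
The cell $u$ is leading in case \textup{(N)} and is not leading in case \textup{(O)}.
\end{prop}

\begin{proof}
No cell of $I$ is strictly west of $u\up$, so Lemma~\ref{lem:dir}(1) gives
$f(u\up)=(k_0,\rho_{k_0})$. The cells of $I$ that are $\lese$-comparable with $u$ are those
$v$ with $v\lese u\up$ or $u\rt\lese v$. Also, no $v\in I$ satisfies $u\lesw v$. Hence the
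extension $u\mapsto y$ satisfies (P1) and (P2) if and only if
\begin{itemize}
\item[(i)] $f(u\up)\lesw y\lesw f(u\rt)$, omitting the neighbors that are not in $\tau$;
\item[(ii)] there is no $v\in I$ with $v\lesw u$ and $y\ltse f(v)$.
\end{itemize}

Suppose that $y=(k,c)$ gives a partial picture. Then $k\in J$ by (i). If $y\notin\rho$, then
$\rho\cup\{y\}$ is a partition, so $c=\rho_k+1$ and $\rho_{k-1}>\rho_k$. Also $k\ne k_0$ by
(i), and we are in case (N). If $y\in\rho$, then $c=\rho_k>\kappa_k$ by
Lemma~\ref{lem:restrict}(1). If moreover $\rho_{k+1}=\rho_k$, then $k=k_1$ by
Lemma~\ref{lem:restrict}(2). So we are in case (O).

Conversely, let $y=(k,c)$ be as in (N) or (O). If $u\up\in\tau$, then $\rho_{k_0}\ge c$ in
both cases. If $u\rt\in\tau$, then $c\ge\rho_k\ge\rho_{k_1}\ge f_2(u\rt)$. This gives (i).
Condition (ii) is clear in case (N), and also in case (O) when $\rho_k>\rho_{k+1}$, because no
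cell of $\rho$ is then larger than $y$.

It remains to check (ii) in case (O) with $k=k_1$. Suppose that $v\in I$, $v\lesw u$, and
$y\ltse f(v)$. Since $c=\rho_k$, we have $f_1(v)>k\ge k_0$. So $v$ is not in the column of $u$,
and hence $v\lesw u\rt$. But $f(u\rt)\lese y\ltse f(v)$, which contradicts (P2) for $f$.
\end{proof}

\section{Proof of the picture formula}\label{sec:proof}

Let $\sigma=\mu/\kappa$ with $\mu\in\Par_n$. We first write the inner product as a residue, in
the spirit of the integral formulas of \cite{IMS}. For $k\in[n]$, define
\[
 \phi_k(z)=\frac{\prod_{r<k}(z-b_r)}{\prod_{c\le\mu_k}(z-a_c)},\qquad
 \psi_{k,\kappa_k}(z)=\frac{\prod_{c\le\kappa_k}(z-a_c)}{\prod_{r\le k}(z-b_r)},
\]
and, for $m>\kappa_k$,
\[
 \psi_{k,m}(z)=\frac{\prod_{c<m}(z-a_c)}{\prod_{r<k}(z-b_r)} .
\]
Thus
\begin{equation}\label{eq:psi}
 \psi_{k,m+1}(z)=\begin{cases}(z-b_k)\psi_{k,m}(z)&\text{if }m=\kappa_k,\\
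 (z-a_m)\psi_{k,m}(z)&\text{if }m>\kappa_k.\end{cases}
\end{equation}
For $\rho\in\Par_n$ with $\rho\supseteq\kappa$, put
$\Psi_\rho=\prod_{k=1}^n\psi_{k,\rho_k}(z_k)$. We expand all denominators in powers of
$z_1^{-1},\dots,z_n^{-1}$, and define
\[
 L(H)=[z_1^{-1}\cdots z_n^{-1}]\ H\cdot\det\big(\phi_k(z_l)\big)_{k,l=1}^n .
\]
The determinant is antisymmetric, so
\begin{equation}\label{eq:kill}
 L(H)=0\quad\text{if $H$ is symmetric in $z_k$ and $z_{k+1}$ for some $k$.}
\end{equation}

\begin{lem}\label{lem:res}
For $F\in\Lambda$ we have
$\langle G_{\mu/\kappa}(\vx;\ba,\bb),F\rangle=L(\Psi_\kappa\,F[Z_n-B'_n])$.
\end{lem}

\begin{proof}
Put $m=\mu_k-\kappa_l-k+l$ and $Y=A'_{\mu_k}-A'_{\kappa_l}-B'_{k-1}+B'_l$. Then
\[
 \phi_k(z)\psi_{l,\kappa_l}(z)=\sum_{d\ge0}h_d[Y]z^{-m-d-1}.
\]
So the $(k,l)$-entry in \eqref{eq:JTG} is $[z^{-1}]\,\phi_k(z)\psi_{l,\kappa_l}(z)\Omega[Xz]$.
Using the variable $z_l$ in column $l$, we obtain
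\[
 G_{\mu/\kappa}(\vx;\ba,\bb)=L\big(\Psi_\kappa\,\Omega[X(Z_n-B'_n)]\big)
\]
in each degree in $\vx$. Now apply \eqref{eq:cauchy}.
\end{proof}

The next lemma is a variant of the determinant evaluation behind \eqref{eq:dual} in
\cite{HJKSS1}.

\begin{lem}\label{lem:orth}
For $\rho\in\Par_n$ with $\rho\supseteq\kappa$ we have $L(\Psi_\rho)=\delta_{\rho,\mu}$.
\end{lem}

\begin{proof}
We have $L(\Psi_\rho)=\det M$, where $M_{k,l}=[z^{-1}]\phi_k(z)\psi_{l,\rho_l}(z)$. The series
$\phi_k\psi_{l,\rho_l}$ has leading term $z^{(\rho_l-l)-(\mu_k-k)-1}$. So $M_{k,l}=0$ if
$\rho_l-l<\mu_k-k$, and $M_{k,l}=1$ if $\rho_l-l=\mu_k-k$. If $\rho=\mu$, then $M$ is
unitriangular.

Otherwise let $l$ be the first index with $\rho_l\ne\mu_l$. If $\rho_l<\mu_l$, then
$M_{k,l'}=0$ for all $k\le l\le l'$, and so $\det M=0$. If $\rho_l>\mu_l$, then column $l$ is
zero. Indeed, for $k<l$ we have $\rho_l-l<\rho_k-k=\mu_k-k$. For $k\ge l$ we have
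$\rho_l>\kappa_l$, and
\[
 \phi_k(z)\psi_{l,\rho_l}(z)=\prod_{l\le r<k}(z-b_r)\prod_{\mu_k<c<\rho_l}(z-a_c)
\]
is a polynomial.
\end{proof}

For a partial picture $f$, define
\[
 V(f)=L\big(\Psi_{\sh(f)}\,R(f_1)\big).
\]

\begin{prop}\label{prop:step}
Let $f$ be a partial picture on $I\ne\tau$, and let $u$ be the first cell after $I$. Then
\[
 V(f)=\sum_{f'}\wt_{f'}(u)\,V(f'),
\]
where $f'$ runs over the partial pictures on $I\cup\{u\}$ that extend $f$.
\end{prop}

\begin{proof}
Let $\rho=\sh(f)$ and $u=(i,j)$, and use the notation of \eqref{eq:J} and \eqref{eq:Rrec} for
$P=f_1$. Call a row $k$ \emph{used} if $\rho_k>\kappa_k$. The rows $k_0$ and $k_1$ are used
whenever they belong to $[n]$. For $k\in J$, put
\[
 \gamma_k=\begin{cases}
 b_k&\text{if $k$ is not used},\\
 \beta_{i-1}&\text{if $k$ is used, $k_0\ge1$, and $\rho_k=\rho_{k_0}$},\\
 a_{\rho_k}&\text{otherwise}.
 \end{cases}
\]
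By \eqref{eq:Rrec} we have $V(f)=\sum_{k\in J}(N_k+O_k)$, where
\[
 N_k=L\big(\Psi_\rho(S_k-\gamma_k)R^k\big),\qquad O_k=(\gamma_k-T_k)\,L(\Psi_\rho R^k).
\]
We compare these terms with the extensions in Proposition~\ref{prop:ext}.

Suppose that $k$ gives an extension $f'$ of type (N). If $k_0\ge1$, then
$\rho_{k_0}\ge\rho_{k-1}>\rho_k$, so the second case in the definition of $\gamma_k$ does not
apply. By \eqref{eq:psi}, $\Psi_\rho(z_k-\gamma_k)=\Psi_{\sh(f')}$, and therefore $N_k=V(f')$.

Suppose that $k$ gives an extension $f'$ of type (O). Then $T_k=t_{f'}(u)$. Also
$\gamma_k=s_{f'}(u)$, because $f(u\up)=(k_0,\rho_{k_0})$ when $k_0\ge1$. Therefore
$O_k=\wt_{f'}(u)V(f')$.

Moreover $N_{k_0}=0$ if $k_0\ge1$, and $O_k=0$ if $k$ is not used. A used row $k$ with
$\rho_k=\rho_{k+1}$ satisfies $k<n$. So the terms not yet accounted for add up to the sum of
$O_k+N_{k+1}$ over all $k$ such that
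\[
 k,k+1\in J\quad\text{and}\quad\rho_k=\rho_{k+1}.
\]
We show that each of these pairs is zero. Note that $T_k=b_k$ and $S_{k+1}=z_{k+1}$ for such $k$.

First let $k$ be used. Then $k+1$ is used too, and $\gamma_k=\gamma_{k+1}$. Call this value
$\gamma$; it equals $\beta_{i-1}$ if $k=k_0$. Since
$\psi_{k,\rho_k}(z)=(z-b_k)\psi_{k+1,\rho_{k+1}}(z)$, we can write $\Psi_\rho=(z_k-b_k)H$ with $H$
symmetric in $z_k$ and $z_{k+1}$. Hence
\[
 O_k+N_{k+1}=L\Big(H\,(z_k-b_k)\big((\gamma-b_k)R^k+(z_{k+1}-\gamma)R^{k+1}\big)\Big),
\]
which is zero by Proposition~\ref{prop:sym}(2) and \eqref{eq:kill}.

Now let $k$ be unused. Then $O_k=0$ and $k>k_0$. If $k_0\ge1$, then
$\rho_{k_0}>\kappa_{k_0}\ge\kappa_k=\rho_{k+1}$, so the second case in the definition of
$\gamma_{k+1}$ does not apply. By \eqref{eq:psi},
\[
 (z-\gamma_{k+1})\psi_{k+1,\rho_{k+1}}(z)=\psi_{k+1,\kappa_k+1}(z)=\psi_{k,\kappa_k}(z).
\]
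Thus $\Psi_\rho(z_{k+1}-\gamma_{k+1})$ is symmetric in $z_k$ and $z_{k+1}$. So is $R^{k+1}$, by
Proposition~\ref{prop:sym}(1). Hence $N_{k+1}=0$ by \eqref{eq:kill}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_\emptyset$ be the partial picture on the empty segment. By Lemma~\ref{lem:res} and
Proposition~\ref{prop:rpp},
\[
 \langle G_{\mu/\kappa}(\vx;\ba,\bb),g_\tau(\vx;\va,\vb)\rangle=V(f_\emptyset).
\]
Apply Proposition~\ref{prop:step} once for each cell of $\tau$. By Lemma~\ref{lem:restrict}(3),
every partial picture on $\tau$ arises exactly once. Hence
\[
 V(f_\emptyset)=\sum_f\wt(f)\,L(\Psi_{\sh(f)}),
\]
summed over all partial pictures on $\tau$. By Lemma~\ref{lem:orth}, only those of shape $\mu$
contribute, and the sum is $W(\tau,\mu/\kappa)$.
\end{proof}

\section{Littlewood--Richardson rules and positivity}\label{sec:cons}

\subsection{The three families of coefficients}

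\begin{proof}[Proof of Theorem~\ref{thm:LR}]
Identity \eqref{eq:mixed} follows from \eqref{eq:adj} and Theorem~\ref{thm:main}, and it contains
the statements about $c^\nu_{\lambda,\mu}$. By \eqref{eq:dual},
$e^\nu_{\lambda,\mu}=\langle G_{\nu/\lambda},g_\mu\rangle=W^\circ(\mu,\nu/\lambda)$.

It remains to compute $d^\nu_{\lambda,\mu}=\langle G_\nu,g_\lambda g_\mu\rangle$. Let $l$ be the
number of parts of $\lambda$, and let $m=\mu_1$. Let $\tau$ be the skew shape formed by a copy of
$\lambda$ moved $m$ columns east and a copy of $\mu$ moved $l$ rows south. Give $\tau$ the parameters
\[
 \tilde\va=(\alpha_1,\dots,\alpha_m,\alpha_1,\alpha_2,\dots),\qquad
 \tilde\vb=(\beta_1,\dots,\beta_l,\beta_1,\beta_2,\dots).
\]
Each cell then sees the same parameters as it does in $\lambda$ or in $\mu$. So
$g_\tau(\vx;\tilde\va,\tilde\vb)=g_\lambda g_\mu$ by Proposition~\ref{prop:rpp}. By
Theorem~\ref{thm:main}, $d^\nu_{\lambda,\mu}$ is the total weight of $\Pic(\tau,\nu)$, computed with
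these parameters and with $\ba=\va$, $\bb=\vb$.

Write $f\in\Pic(\tau,\nu)$ as a pair $(f',f'')$ of maps on $\lambda$ and on $\mu$. The copy of
$\lambda$ is an initial segment of $\tau$. By Lemma~\ref{lem:restrict}(3), $f'\in\Pic(\lambda,\rho)$
for some partition $\rho\subseteq\nu$. Every cell of the first copy is $\lesw$ every cell of the
second, and no two such cells are $\lese$-comparable. So, given $f'$, the conditions on
$f'':\mu\to\nu$ are that it satisfy (P1) and (P2), that its image contain $\nu/\rho$, and that its
image meet $\rho$ only in corners of $\rho$.

These conditions, and the weights of the cells of $\mu$, depend on $f'$ only through $\rho$. Summing
over $f'$ gives the factor $W^\circ(\lambda,\rho)$, which is $\delta_{\lambda,\rho}$ by
\eqref{eq:dual}. Thus $d^\nu_{\lambda,\mu}=0$ unless $\lambda\subseteq\nu$. If $\lambda\subseteq\nu$,
then $f''$ runs over the sets $\Pic(\mu,\nu/\kappa)$ with $\kappa$ as in the statement.

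A cell $u\in\mu$ has the same weight for $f$ as for $f''$, unless it is leading for $f''$ and
$f''(u)=(i,j)\in\lambda/\kappa$. In that case $u$ is not leading for $f$. The cells above $(i,j)$ in
its column, and those to its left in its row, belong to $\kappa$. So by (P1), $u\up$ is not mapped to
column $j$ and $u\rt$ is not mapped to row $i$. Hence $u$ has weight $\alpha_j-\beta_i$.
\end{proof}

For constant parameters, the relation between $d$ and $e$ in Theorem~\ref{thm:LR} is due to Buch
\cite{Buch}. For the refined case, compare the functions $G_{\nu/\!\!/\lambda}$ in \cite{IMS}.

\begin{proof}[Proof of Corollary~\ref{cor:schur}]
We have $G_\mu(\vx;\bm0,\bm0)=g_\mu(\vx;\bm0,\bm0)=s_\mu$. So the coefficient of $s_\mu$ in
$g_\tau(\vx;\va,\vb)$ is $W(\tau,\mu)$ at $\ba=\bb=\bm0$, where each factor is $0$, $-\alpha_j$,
$\beta_i$, or $\beta_i-\alpha_j$. The coefficient of $s_\mu$ in $G_\tau(\vx;\ba,\bb)$ is $W(\mu,\tau)$
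at $\va=\vb=\bm0$, where each factor is $0$, $a_c$, $-b_r$, or $a_c-b_r$.
\end{proof}

\subsection{The region of positivity}

In the next lemma the four sequences are independent indeterminates. Call a $K$-picture \emph{strict}
if no two cells with a common edge have the same image.

\begin{lem}\label{lem:companion}
Let $f\in\Pic(\tau,\sigma)$.
\begin{enumerate}
\item The map $f$ is strict if and only if every nonleading cell has a weight of the form $a_c-b_r$.
\item If some cell has weight $\beta_i-\alpha_j$, then another cell has weight $\beta_i-b_r$ for some
$r$, or weight $a_c-\alpha_j$ for some $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be a nonleading cell whose weight is not of the form $a_c-b_r$. We claim that $f(u)=f(u\up)$
or $f(u)=f(u\rt)$. Choose $v\prec u$ with $f(v)=f(u)$. If $v\lese u$ or $u\lese v$, then $u\up$ or
$u\rt$ lies between $u$ and $v$, and the claim follows from (P1). Otherwise $v$ is strictly north and
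strictly east of $u$. By the assumption on the weight, $f_2(u\up)=f_2(u)$ or $f_1(u\rt)=f_1(u)$. If
the claim failed, then Lemma~\ref{lem:dir} would put $v$ strictly south of $u\up$ in the first case,
and strictly west of $u\rt$ in the second. Both are false, so the claim holds.

Conversely, if $f(u)=f(u\up)$ or $f(u)=f(u\rt)$, then $u$ is not leading and its weight involves
$\vb$ or $\va$. This proves (1).

For (2), let $u=(i+1,j)$ have weight $\beta_i-\alpha_j$. Suppose that $f(u)=f(u\up)$. Let $v$ be the
easternmost cell in the row of $u$ with $f_1(v)=f_1(u)$. Then $u\up\lese v\up\lese v$, so
$f_1(v\up)=f_1(v)$, and $f(v\up)=f(v)$ by Lemma~\ref{lem:dir}(1). Hence $v$ has weight
$\beta_i-b_{f_1(u)}$.

Suppose instead that $f(u)=f(u\rt)$. Let $v$ be the northernmost cell in the column of $u$ with
$f_2(v)=f_2(u)$. Then $v\lese v\rt\lese u\rt$, so $f_2(v\rt)=f_2(v)$, and $f(v\rt)=f(v)$ by
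Lemma~\ref{lem:dir}(2). Hence $v$ has weight $a_{f_2(u)}-\alpha_j$.
\end{proof}

\begin{cor}\label{cor:const}
If $\va=(\alpha,\alpha,\dots)$ and $\vb=(\beta,\beta,\dots)$, then $W^\circ(\tau,\sigma)$ is
$(\alpha-\beta)^{|\tau|-|\sigma|}$ times the number of strict $K$-pictures from $\tau$ to $\sigma$.
\end{cor}

\begin{proof}
The factors $a_c-\alpha_j$ and $\beta_i-b_r$ specialize to zero. By Lemma~\ref{lem:companion}, only the
strict $K$-pictures survive.
\end{proof}

At $\alpha=0$ and $\beta=1$, Theorem~\ref{thm:LR} therefore gives rules without cancellation for
Buch's coefficients. In this case the fibers of a $K$-picture play a role similar to the genes in the
genomic tableaux of Pechenik and Yong \cite{PY}.

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Assume (1) and (2). The only factors of a weight that can be negative have the form
$\beta_i-\alpha_j$. If such a factor is negative, then $a_c=\alpha_j$ and $b_r=\beta_i$ for all $c$ and
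$r$, so the weight is zero by Lemma~\ref{lem:companion}(2). Hence all weights are nonnegative.

For the converse, let $\square$ denote the square $\{i,i+1\}\times\{j,j+1\}$. In each line of the
following table there is exactly one $K$-picture; in the last two lines this follows from
Lemma~\ref{lem:dir}.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
 \tau&\sigma&W(\tau,\sigma)\\ \hline
 \{(1,2),(2,1)\}&\{(r,c)\}&a_c-b_r\\
 \{(1,j),(1,j+1)\}&\{(r,c)\}&a_c-\alpha_j\\
 \{(i,1),(i+1,1)\}&\{(r,c)\}&\beta_i-b_r\\
 \square&\{(r,1),(r,2)\}&(\beta_i-b_r)(\beta_i-\alpha_j)\\
 \square&\{(1,c),(2,c)\}&(a_c-\alpha_j)(\beta_i-\alpha_j)
\end{array}
\end{equation}
The first three lines give (1), and then the last two give (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nopos}]
We write partitions without commas when no confusion can arise.

(1) Sufficiency follows from Theorem~\ref{thm:LR} and Corollary~\ref{cor:const}. For necessity,
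\eqref{eq:table} gives $c^{21}_{1,1}=\alpha_1-\beta_1$ and
\[
 c^{(j+1)}_{(j-1),1}=\alpha_1-\alpha_j=-e^{(j)}_{(j-1),2},\qquad
 c^{(1^{i+1})}_{(1^{i-1}),1}=\beta_i-\beta_1=-e^{(1^i)}_{(1^{i-1}),11}.
\]

(2) Suppose that all $c^\nu_{\lambda,\mu}$ are nonnegative. By \eqref{eq:table},
\begin{align*}
 c^{3}_{1,1}&=\alpha_1-\alpha_2,& c^{33}_{11,11}&=(\alpha_1-\alpha_2)(\beta_1-\alpha_2),\\
 c^{111}_{1,1}&=\beta_2-\beta_1,& c^{222}_{2,2}&=(\beta_2-\beta_1)(\beta_2-\alpha_1).
\end{align*}
So $\beta_1>\alpha_2$ and $\beta_2>\alpha_1$. By \cite[Corollary~3.3]{HJKSS1}, the part of degree $5$
of $G_{22}$ is $(\alpha_1+\alpha_2)s_{32}-(\beta_1+\beta_2)s_{221}$. Since $g_{54321/4321}=h_1^5$, we get
\[
 c^{54321}_{4321,22}=5(\alpha_1+\alpha_2-\beta_1-\beta_2)<0,
\]
a contradiction.

For the other two families, note that the only $K$-picture from a nonempty partition $\mu$ with $l$
parts to a single cell gives
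\begin{equation}\label{eq:onecell}
 W^\circ(\mu,\{(r,c)\})=\prod_{j<\mu_1}(\alpha_c-\alpha_j)\prod_{i<l}(\beta_i-\beta_r)
 \prod_{\substack{i,j\ge1\\(i+1,j+1)\in\mu}}(\beta_i-\alpha_j).
\end{equation}
By Theorem~\ref{thm:LR}, $d^1_{1,1}=\alpha_1-\beta_1$ and
$d^{22}_{22,\mu}=(\alpha_2-\beta_2)W^\circ(\mu,\{(2,2)\})$. Hence
\[
 d^1_{1,1}\,d^{22}_{22,1}\,d^{22}_{22,2}\,d^{22}_{22,11}\,d^{22}_{22,22}
 =-(\alpha_1-\beta_1)^2(\alpha_2-\beta_2)^4(\alpha_2-\alpha_1)^2(\beta_1-\beta_2)^2<0 .
\]

Finally, the three $K$-pictures from $21$ to $21/1$ have weights $a_1-b_2$, $a_2-\alpha_1$, and
$\beta_1-b_1$. So $e^{21}_{1,21}=\alpha_2-\beta_2$. By \eqref{eq:onecell}, $e^{333}_{332,332}\ne0$ and
$e^{333}_{332,333}=(\beta_2-\alpha_2)e^{333}_{332,332}$. The product of these three coefficients is
negative.
\end{proof}

The coefficients are homogeneous in the parameters. Applying Theorem~\ref{thm:nopos}(2) to $-\va$ and
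$-\vb$ shows that, for distinct parameters, the signs cannot alternate with the degree either.

\section{Further study}\label{sec:further}

Theorem~\ref{thm:nopos}(1) treats the three families together. We have not determined where a single
family is nonnegative.

\begin{problem}
Describe the real sequences $\va,\vb$ for which all $c^\nu_{\lambda,\mu}$ are nonnegative.
\end{problem}

Our proof of Theorem~\ref{thm:main} is algebraic at the key step, Proposition~\ref{prop:sym}.

\begin{problem}
Prove Theorem~\ref{thm:main} by an insertion algorithm, or by a crystal structure that extends those
of \cite{Galashin,HS}.
\end{problem}

Flagged versions of $G_\sigma$ and $g_\tau$ are defined in \cite{HJKSS2}, and key expansions for one
sequence of parameters are given in \cite{Kundu}.

\begin{problem}
Is there a flagged version of $K$-pictures that gives key expansions with both sequences of parameters?
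\end{problem}

\end{document}
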